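\documentclass[draftcls, onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\rank}{\operatorname{rank}}

\allowdisplaybreaks

\begin{document}

\title{How Much a Relay Can Increase Degrees of Freedom \\ in Large Bursty Interference Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An in-band relay is known to increase the degrees of freedom (DoF) of a two-user interference channel with bursty transmitters. We determine what becomes of this gain when there are many users. We consider $K$ pairs with $M$ transmit and $N$ receive antennas, each active with probability $p$, and a relay with $L$ antennas. The channel gains are constant and generic, and past traffic states are fed back. As $K\to\infty$, the DoF per user converge to $pMN/(M+N)$ \emph{if and only if} $L=o(K)$. They converge to the larger value $pMN/(pM+N)$ as soon as $L$ is at least $K$ times this value, and no larger relay does better. One relay can thus multiply the sum DoF of an arbitrarily large network by $(M+N)/(pM+N)$, but it needs linearly many antennas to multiply it at all. The converse for small relays holds for all codes, and is new even when there is no relay. For single-antenna users we also find the exact DoF region for every $K$ when $L\ge K-1$. Interference-free DoF are then attainable if and only if $L\ge K-1$ and $p\le(1-p)^{K-1}$.
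\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hether} a relay can raise the degrees of freedom (DoF) of an interference network depends on how the users transmit. If they transmit at all times, the DoF of a fully connected single-antenna network are the same with and without a relay~\cite{CJ09}. Bursty transmissions change this conclusion. Kim, Wang and Suh~\cite{KWS} showed that an in-band relay increases the DoF of a two-user bursty MIMO interference channel (IC), and that for some antenna configurations it removes the loss due to interference altogether.

With two users, the relay can wait for slots in which nobody transmits. With many users there are almost no such slots, and every receiver sees many interferers nearly all the time. It is therefore not clear whether the gain is a property of bursty networks or only of small ones. The $K$-user case was left open in~\cite{KWS}.

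A simple count suggests what may be possible. Let the users have one antenna and be active with probability $p$. Suppose that all transmitters align their signals into a common fraction $\alpha$ of the signal space. A transmitter can then emit $p\alpha$ symbols per slot, and a receiver has a fraction $1-\alpha$ free of interference. Without a relay, this free space is useful only when the receiver's own transmitter is on. The rate is $\min\{p\alpha,\,p(1-\alpha)\}\le p/2$. If a relay could fill the free space in \emph{every} slot, the rate would be $\min\{p\alpha,\,1-\alpha\}$, whose maximum is $p/(1+p)$. For light traffic this is almost twice as much.

The count describes one family of schemes and proves nothing about others. A receiver can listen while its transmitter is off, and may learn there the interference that it suffers at other times. Feedback lets the transmitters resend past interference~\cite{MT12,MJS12}. Even a single relay antenna can serve many receivers at once if they hold suitable side information. So we ask: \emph{by how much can a relay increase the DoF of a large bursty network, and how many antennas does it need?}

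We answer this for all antenna numbers $M,N$ and all $0<p<1$. A relay with $o(K)$ antennas leaves the DoF per user at $pMN/(M+N)$, whatever code is used. A relay with $\Omega(K)$ antennas increases them by a constant. The largest possible value is $pMN/(pM+N)$, and it is reached with about one relay antenna per DoF that the network carries. For single-antenna users we also obtain the exact DoF region for every $K$ when $L\ge K-1$, and the exact condition for interference-free DoF.

Bursty interference has mostly been studied for two users~\cite{KPV09,WSDV13,WD13,KWS}. For larger networks, Kim, Mohajer and Suh~\cite{KMS} found the DoF region of the bursty multiple access channel with a relay. There the single receiver keeps the gain bounded as $K$ grows. Nikbakht et al.~\cite{Nik} treated random user activity in locally connected networks. For the fully connected bursty IC with $K\ge3$, we know only of the bounds inherited from the two-user and non-bursty problems. For $M=N=1$ they place the DoF per user in $[p/2,\,p-p^2/2]$ without a relay and in $[p/2,\,\min(p,1/2)]$ with one. They do not decide whether a relay helps a large network at all.

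For non-bursty networks, interference alignment~\cite{CJ08,Mot14} gives $MN/(M+N)$ DoF per user, and this is optimal for large $K$~\cite{GJ10,GMK10}. Relays have been used to reach the non-bursty optimum with less channel knowledge. Tannious and Nosratinia~\cite{TN12} did so with $K$ relay antennas, and Tian and Yener~\cite{TY13} with $K-1$. Our schemes combine the monomial constellations of real alignment~\cite{Mot14} with the matching of channel realizations in ergodic alignment~\cite{Naz12}. Related algebraic constructions appear in~\cite{NNW13,SA14}. Our converse reveals a sparse random sample of the inputs in order to weaken dependence, an idea known as pinning~\cite{Mon08}.

What distinguishes our converse from those of the works above is that its strength comes from the number of interferers. A receiver observes too little to predict many independent users, and it cannot predict which of them will be active. We show that, for this reason, the slots in which its own transmitter is off are asymptotically of no use to it unless the relay is large.

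\section{Model}
\label{sec:model}

We use the model of~\cite{KWS} with $K\ge2$ users. Each transmitter has $M$ antennas, each receiver has $N$, and the relay has $L\ge0$. Transmitter $k$ has a message $W_k$ for receiver $k$, and the messages are independent and uniform. The traffic states $S_{kt}$ are i.i.d.\ $\mathrm{Bern}(p)$ over users and time, where $0<p<1$. We write $q=1-p$, $[K]=\{1,\dots,K\}$ and $S_t=(S_{1t},\dots,S_{Kt})$. The received signals are
\begin{align*}
Y_{kt}&=\sum_{j=1}^K \bH_{kj}S_{jt}X_{jt}+\bH_{kR}X_{Rt}+Z_{kt},&
Y_{Rt}&=\sum_{j=1}^K \bH_{Rj}S_{jt}X_{jt}+Z_{Rt}.
\end{align*}
All noise components are i.i.d.\ $\mathcal{CN}(0,1)$, and each antenna has average power at most $P$. The receivers know the states. The transmitters learn the states of the others with unit delay, while the relay knows them at once:
\[
X_{kt}=f_{kt}(W_k,S_{kt},S^{t-1}),\qquad X_{Rt}=f_{Rt}(Y_R^{t-1},S^t).
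\]

The channel matrices are constant and known to all nodes. We assume that they are \emph{generic}, meaning that their entries are algebraically independent over $\mathbb{Q}$. Almost every channel is generic. Some assumption of this kind is needed for $K\ge3$, because the DoF depend on the arithmetic of the gains even in the non-bursty case~\cite{EO09}.

The DoF region $\cD$ is the closure of the set of limits $d_k=\lim_{P\to\infty}R_k(P)/\log P$ of achievable rate tuples. Logarithms are binary. The DoF per user are
\[
d(K,L)=\max_{(d_1,\dots,d_K)\in\cD}\ \frac1K\sum_{k=1}^K d_k .
\]
Our bounds on $d(K,L)$ hold uniformly over generic channels. In their statements, constants depend only on $M$, $N$ and $p$.

\section{Main Results}

Define
\[
d_0=\frac{pMN}{M+N},\qquad d_\infty=\frac{pMN}{pM+N}.
\]

\begin{theorem}
\label{thm:main}
Fix $M$, $N$ and $p$. Let $K\to\infty$, and let the relay have $L_K$ antennas.
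\begin{enumerate}
\item[(a)] $d(K,L_K)\to d_0$ if and only if $L_K/K\to0$.
\item[(b)] $\limsup_K d(K,L_K)\le d_\infty$ for every sequence $L_K$, and $d(K,L_K)\to d_\infty$ if $L_K\ge Kd_\infty$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows immediately from the next two theorems, which hold for finite $K$.

\begin{theorem}
\label{thm:outer}
Let $\beta_K=\Pr\{\Bin(K-1,p)\ge N\}$. There is a constant $C$ such that
\begin{align}
d(K,L)&\le \frac{pMN}{pM+\beta_K N} &&\text{for all $L$, if } K\ge M+N, \label{eq:outA}\\
d(K,L)&\le d_0+\frac{C}{\log\log\frac{K}{L+1}} &&\text{if } K\ge4(L+1). \label{eq:outB}
\end{align}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:outer}.
\end{IEEEproof}

\begin{theorem}
\label{thm:inner}
Let $\gamma=\frac{q}{1+q}\cdot\frac{M\min(M,N)}{(M+N)^2}$. Then $d(K,L)\ge d_0$ always, and
\begin{align}
d(K,L)&\ge d_\infty-O(K^{-1/3}) &&\text{if } L\ge Kd_\infty, \label{eq:inA}\\
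d(K,L)&\ge d_0+\gamma L/K-O(K^{-1/3}) &&\text{if } L< Kd_\infty. \label{eq:inB}
\end{align}
These bounds are achieved without feedback.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:inner}.
\end{IEEEproof}

In both schemes the transmitters align their signals into a common subspace. The role of the relay differs.
\begin{itemize}
\item $L\ge Kd_\infty$: All data pass through the relay. It needs to control only the interference-free part of each receiver's signal space, so fewer than $KN$ antennas suffice.
\item $L<Kd_\infty$: A receiver listens to its own transmitter when that transmitter is on, and to the relay when it is off.
\end{itemize}

The gain $d_\infty/d_0=(M+N)/(pM+N)$ tends to $1+M/N$ in light traffic and to $1$ as $p\to1$. For $(M,N,p)=(4,1,0.1)$ it is $25/7\approx3.6$, and $L\ge2K/7$ suffices. An isolated user with a large relay has $\min(pM,N)$ DoF~\cite[Thm.~1]{KWS}. Since $1/d_\infty=1/(pM)+1/N$, a user in a large network can keep at least half of this amount, but never all of it.

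For single-antenna users we can be exact for every $K$.

\begin{theorem}
\label{thm:siso}
Let $M=N=1$. For every $L$, each point of $\cD$ satisfies
\begin{equation}
0\le d_k\le p,\qquad d_k+\sum_{i=1}^{K-1}q^{\,i-1}d_{\sigma(i)}\le1 \label{eq:siso}
\end{equation}
for all $k$ and all orderings $\sigma(1),\dots,\sigma(K-1)$ of $[K]\setminus\{k\}$. If $L\ge K-1$, these inequalities characterize $\cD$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{app:siso}.
\end{IEEEproof}

The case $K=2$ is~\cite[Thm.~4]{KWS}.

\begin{corollary}
\label{cor:free}
Let $M=N=1$. The interference-free point $(p,\dots,p)$ lies in $\cD$ if and only if $L\ge K-1$ and $p\le(1-p)^{K-1}$.
\end{corollary}
\begin{IEEEproof}
See Appendix~\ref{app:free}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:inner}}
\label{sec:inner}

We first convert the Gaussian network into parallel networks over a finite field, and then describe the two schemes there.

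\subsection{Frames and Cells}

Let $E$ be the number of scalar gains, let $\pi$ be a prime, and let $\F=\F_\pi$. A \emph{subchannel} $\zeta\in\F^E$ is the noiseless network over $\F$ obtained by replacing the gains with the entries of $\zeta$. A \emph{frame} is a list of $m$ subchannels that are used in parallel and share the traffic states.

A protocol on a frame runs for $n$ slots, obeys the causality constraints of Section~\ref{sec:model}, and may use common randomness. Each transmitter starts with a fixed number of independent uniform symbols from $\F$. We say that the frame \emph{supports} $(\rho_1,\dots,\rho_K)$ if, as $n\to\infty$, there are protocols with the following property. Each receiver $k$ recovers a subset of the symbols of transmitter $k$. This subset is determined by the states and the common randomness, and its expected size is at least $(\rho_k-o(1))mn$.

\begin{lemma}
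\label{lem:emul}
Let $\Xi$ be a set of frames of length $m$. Suppose that in a uniformly drawn frame each of the $m$ subchannels is uniform on $\F^E$. If a fraction $1-\delta$ of the frames support $(\rho_1,\dots,\rho_K)$, then $\kappa_\pi(1-\delta)(\rho_1,\dots,\rho_K)\in\cD$. For a fixed network, $\kappa_\pi\to1$ as $\pi\to\infty$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:emul}.
\end{IEEEproof}

Only the marginals are constrained. We may therefore decide, link by link, whether the gain is constant within a frame or varies independently.

We index the subchannels of a frame by $\Gamma=\mathbb{Z}_Q$ or $\Gamma=\mathbb{Z}_Q^2$, and take $\pi\equiv1\pmod Q$. The signal of an antenna is then a function on $\Gamma$, and it expands uniquely in the characters $\chi:\Gamma\to\F^\times$. We call the characters \emph{cells}, and the coefficient of $\chi$ the symbol in cell $\chi$. A link whose gain is constant over the frame keeps every symbol in its cell. A link whose gain varies independently mixes the cells as well as possible.

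\begin{lemma}
\label{lem:rank}
Let $\mathbf G(g)$, $g\in\Gamma$, be independent uniform $c'\times c$ channel matrices over $\F$, and let $\cA,\cB$ be sets of cells. Consider the linear map from the symbols in $\cA$ at the $c$ inputs to the symbols in $\cB$ at the $c'$ outputs. With probability at least $1-c|\Gamma|/\pi$, its rank is $\min(c|\cA|,c'|\cB|)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:rank}.
\end{IEEEproof}

For fixed $K$ and $Q$, each scheme applies Lemma~\ref{lem:rank} a bounded number of times. We let $\pi\to\infty$ first, so that $\delta\to0$ and $\kappa_\pi\to1$, and then let $Q\to\infty$. We may thus assume that all ranks are as stated. We also suppress roundings to integers. They are compensated by leaving a fraction $O(1/Q)$ of the cells unused.

Put $\epsilon=K^{-1/3}$. Call a slot \emph{regular} if at most $pK/(1-\epsilon)$ transmitters are active. By Chebyshev's inequality, a slot in which a given user is active is regular with probability $\tau=1-O(K^{-1/3})$.

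The relay keeps a first-in-first-out queue for each user. Its arrivals and services are bounded, i.i.d.\ over slots, and determined by the states. If the mean arrival is smaller than the mean service, all but $o(n)$ of the queued symbols are delivered in expectation.

\subsection{$L\ge Kd_\infty$}

Take $\Gamma=\mathbb{Z}_Q$. Let all transmitter--receiver gains be constant over the frame, and let all gains to and from the relay vary independently. Put $\alpha=N/(pM+N)$, so that
\[
pM\alpha=N(1-\alpha)=d_\infty .
\]
Declare $\alpha Q$ cells \emph{occupied} and the others \emph{free}. Each active transmitter sends fresh symbols from each antenna in the same $(1-\epsilon)\alpha Q$ occupied cells. None of these symbols reaches a free cell of any receiver.

In a regular slot, the number of symbols sent is at most $pKM\alpha Q=Kd_\infty Q\le LQ$. By Lemma~\ref{lem:rank}, the relay decodes them all, and it queues them.

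The receivers together have $KN(1-\alpha)Q=Kd_\infty Q\le LQ$ free cells, counted over antennas. By Lemma~\ref{lem:rank}, the map from the relay's input to these cells is onto. The relay can therefore deliver $d_\infty Q$ symbols to every receiver in every slot.

The mean arrival per user is $\tau(1-\epsilon)d_\infty Q$, which is smaller. So the frame supports $\tau(1-\epsilon)d_\infty$ per user, and \eqref{eq:inA} follows.

\subsection{$L<Kd_\infty$}

Take $\Gamma=\mathbb{Z}_Q^2$, and choose the gains at $g=(g_1,g_2)$ as follows.
\begin{itemize}
\item The cross gains $\bH_{kj}$, $k\ne j$, are constant.
\item The gains to and from the relay depend only on $g_2$, and are independent for different $g_2$.
\item The direct gains $\bH_{kk}$ are independent for different $g$.
\end{itemize}
The cells $\chi_1(g_1)\chi_2(g_2)$ with a common $\chi_1$ form a \emph{row}. The relay links map each row to itself, and Lemma~\ref{lem:rank} with $\Gamma=\mathbb{Z}_Q$ describes their action on it.

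Let $\lambda=L/K$, so that $\lambda<\min(pM,N)$. Define
\[
y=\frac{(1-\epsilon)\lambda}{pM},\quad z=\frac{\lambda}{N},\quad
\mu=\frac{\min(M,N)}{M+N},\quad a=\frac{\mu}{1+q},\quad b=qa,\quad
\alpha=\frac{N+Mby}{M+N}.
\]
We choose $bQ$ \emph{uplink rows} with $yQ$ occupied cells each, and $aQ$ \emph{downlink rows} with $zQ$ free cells each. In the other $(1-\mu)Q$ rows we occupy enough cells to bring the total to $\alpha Q^2$. This is possible because
\[
by+a(1-z)\le\mu\le\frac{N}{M+N}\le\alpha,\qquad
\alpha-by=\frac{N(1-by)}{M+N}\le1-\mu .
\]
Each active transmitter sends fresh symbols in all occupied cells. Cross interference never reaches a free cell.

\emph{Uplink.} In a regular slot, an uplink row carries at most $pKMyQ/(1-\epsilon)=LQ$ symbols. The relay decodes and queues them. The mean arrival per user is at most $pMbyQ^2=(1-\epsilon)b\lambda Q^2$.

\emph{Downlink.} The relay transmits only in the downlink rows. In such a row the receivers have $KNzQ=LQ$ free cells in total, so the relay controls all of them. It writes queued symbols at the receivers whose transmitters are off, and zeros at the others. The mean service per user is $qNazQ^2=b\lambda Q^2$, which exceeds the mean arrival.

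\emph{Direct link.} When transmitter $k$ is on, the free cells of receiver $k$ contain only the image of this transmitter's symbols. Once the relay has delivered the uplink-row symbols of the slot, the receiver subtracts them. There remain $M(\alpha-by)Q^2$ unknowns in $N(1-\alpha)Q^2$ free cells. These two numbers are equal by the choice of $\alpha$, so Lemma~\ref{lem:rank} shows that the unknowns are determined.

The frame thus supports
\[
\tau pM\alpha=\tau\Big(d_0+(1-\epsilon)\frac{Mb}{M+N}\lambda\Big)=\tau\big(d_0+(1-\epsilon)\gamma\lambda\big)
\]
per user, which proves \eqref{eq:inB}. If the relay is not used, we set $\lambda=0$. Then every slot is decodable, regular or not, and we get $d(K,L)\ge d_0$.

\section{Proof of Theorem~\ref{thm:outer}}
\label{sec:outer}

\subsection{An Integer Model}

Fix a code of length $n$ with vanishing error probability. Write $d_k=R_k/\log P$ and $d=\frac1K\sum_kd_k$. All entropies and mutual informations below are conditioned on $S^n$ and on any auxiliary random choices that we introduce, and are divided by $n\log P$. The sign $\lesssim$ hides terms that vanish as $n\to\infty$ and then $P\to\infty$, with the network fixed. A symbol without a time index denotes the whole sequence.

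Let $[\cdot]$ round a vector to Gaussian integers, and put
\[
x_{jt}=[f_{jt}(W_j,1,S^{t-1})],\qquad
y_{it}^B=\sum_{j\in B}S_{jt}[\bH_{ij}x_{jt}],\quad i\in[K]\cup\{R\},\ B\subseteq[K].
\]
Thus $x_{jt}$ is what transmitter $j$ would send if it were on. It does not depend on $S_t$, and its average power is $O(P)$. We use two elementary facts.
\begin{enumerate}
\item[(F1)] A Gaussian-integer vector $v$ with $c$ components has at most $c\log(1+\E\|v\|^2)+O(1)$ bits of entropy. By Jensen's inequality, a $c$-component sequence of average power $O(P)$ has entropy $\lesssim c$. The part of it that falls in slots selected with probability $\theta$ has entropy $\lesssim\theta c$.
\item[(F2)] If the block matrix $(\bH_{ij})_{i\in A,j\in B}$ has full column rank, then the sums $\sum_{j\in B}[\bH_{ij}x_{jt}]$, $i\in A$, determine $(x_{jt})_{j\in B}$ up to a bounded number of possibilities.
\end{enumerate}

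\begin{lemma}
\label{lem:fano}
If $k\in T\subseteq[K]$, then $d_k\lesssim I(W_k;y_k^T,y_R^T)$. In particular, $d_k\lesssim H(S_kx_k)$.
\end{lemma}
\begin{IEEEproof}
Give receiver $k$ the messages outside $T$ and the sequence $Y_R$, so that it can subtract $\bH_{kR}X_R$. Its observations then differ from $(y_k^{[K]},y_R^{[K]})$ by a residual $\tilde Z$. This residual is the Gaussian noise plus a bounded function of the messages and states. Comparing its differential entropy with that of the noise shows that it carries $O(n)$ bits about the messages, also when conditioned on any function of the messages and states. Apply Fano's inequality, drop $\tilde Z$, and subtract the known users. For the last claim take $T=\{k\}$.
\end{IEEEproof}

Let $\cP_t=(S_{ju}x_{ju})_{j\in[K],\,u<t}$ be all symbols sent before slot $t$. The next lemma expresses the fact that a relay cannot cancel what it has not yet heard.

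\begin{lemma}
\label{lem:fresh}
For every $L$, we have $d_k\lesssim N-\sum_tH\big(y_{kt}^{[K]\setminus\{k\}}\,\big|\,\cP_t\big)$.
\end{lemma}
\begin{IEEEproof}
Put $V_t=y_{kt}^{[K]}+[\bH_{kR}X_{Rt}]$. Both $V$ and the bounded sequence $Y_k-V-Z_k$ are independent of $Z_k$. As in Lemma~\ref{lem:fano}, it follows that $d_k\lesssim I(W_k;V)\lesssim N-H(V|W_k)$. Let $\tilde Z_R=Y_R-y_R^{[K]}$. The pair $(\cP_t,\tilde Z_R)$ determines $X_R^t$ and $V^{t-1}$. Hence
\[
H(V|W_k)\ge\sum_tH\big(y_{kt}^{[K]}\,\big|\,W_k,\cP_t,\tilde Z_R\big)
\ge\sum_tH\big(y_{kt}^{[K]}\,\big|\,W_k,\cP_t\big)-I(\cP_{n+1};\tilde Z_R|W_k).
\]
The last term is $\lesssim0$. Given $\cP_t$ the messages are still independent, so conditioning on $W_k$ just removes user $k$ from the sum.
\end{IEEEproof}

We will condition on a history $\cF_t$, which is either $\cP_t$ or a random sample of the past inputs. In both cases $\cF_t$ consists of functions of the individual messages and does not involve $S_t$. So the inputs $x_{1t},\dots,x_{Kt}$ are independent given $\cF_t$. Define
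\[
\alpha_j=\sum_tH(x_{jt}|\cF_t),\qquad\alpha=\frac1K\sum_j\alpha_j,\qquad
\psi(a,b)=\E\sum_tH\Big(\big(\textstyle\sum_{j\in B}[\bH_{ij}x_{jt}]\big)_{i\in A}\,\Big|\,\cF_t\Big).
\]
Here $A,B\subseteq[K]$ are uniformly random disjoint sets of sizes $a$ and $b$.

\begin{lemma}
\label{lem:psi}
The function $\psi$ is nondecreasing in both arguments and concave in $a$. Moreover $\psi(0,b)=0$, $\psi(a,b)\lesssim aN$, and $\psi(Mc,Nc)\gtrsim Nc\,\alpha$ for each positive integer $c\le K/(M+N)$.
\end{lemma}
\begin{IEEEproof}
Adding an independent summand cannot decrease entropy, which gives monotonicity in $b$. The increment $\psi(a+1,b)-\psi(a,b)$ is the entropy at a random receiver given $a$ others. It is nonnegative and nonincreasing in $a$. The upper bound is (F1). The matrix from $Nc$ transmitters to $Mc$ receivers is square and generic, so the lower bound follows from (F2) and independence.
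\end{IEEEproof}

\subsection{Proof of \eqref{eq:outA}}

Take $\cF_t=\cP_t$. Lemma~\ref{lem:fano} and the chain rule give
\begin{equation}
d_j\lesssim p\,\alpha_j. \label{eq:rateP}
\end{equation}
Average Lemma~\ref{lem:fresh} over $k$. The number $b$ of active interferers is $\Bin(K-1,p)$, so
\[
d\lesssim N-\E\psi(1,b)\le N-\beta_K\psi(1,N)\le N-\frac{\beta_K}{M}\psi(M,N)\lesssim N-\frac{\beta_KN}{pM}\,d .
\]
Rearranging gives \eqref{eq:outA}.

\subsection{Proof of \eqref{eq:outB}}

We examine $m$ receivers inside a group of $r\gg m$ users. Step 1 reduces the problem to bounding what these receivers hear while their own transmitters are off. Step 2 bounds this by a sum of per-slot entropies. Step 3 shows that a still larger group of interferers really produces that much entropy. Step 4 chooses a scale at which the group size hardly matters.

Fix positive integers $m,\rho,\nu$, with $\rho\ge2N$ a multiple of $N$, and fix $\theta\in(0,1)$. Put
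\[
r=\rho m,\qquad b=\lceil 2r/(pq)\rceil,\qquad s=\nu b,
\]
and assume that $K\ge\max\{m+s,\,(M+1)r\}$. For $\ell\le K-m$ define
\[
J(\ell)=\E\,H\big((y_i^B)_{i\in A}\big),
\]
where $A,B$ are uniformly random disjoint sets of sizes $m$ and $\ell$. The function $J$ is nondecreasing, satisfies $0\le J\lesssim mN$, and does not depend on $\rho$, $\nu$ or $\theta$.

Let $C_t$ be i.i.d.\ $\mathrm{Bern}(\theta)$ coins, independent of everything else. Put $F_{jt}=C_tx_{jt}$ and $F_t=(F_{jt})_{j\in[K]}$, and take $\cF_t=F^{t-1}$. By Lemma~\ref{lem:fano} and (F1),
\begin{equation}
d_j\lesssim H(F_j)+\sum_tH(S_{jt}x_{jt}|F_j^{t-1})\lesssim\theta M+p\,\alpha_j. \label{eq:rateF}
\end{equation}

\textbf{Step 1: Removing the relay.} Relabel the users by a uniformly random permutation, so that every user has rate $d$ on average. Let $T=[r]$ and $D=[m]$, and write $y_i=y_i^T$. Let $y_{k,\off}$ be the part of $y_k$ in the slots with $S_{kt}=0$. For $k\in D$ put $G_k=(y_R,y_1,\dots,y_{k-1})$.

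The definition of $G_k$ is symmetric in the labels $k,\dots,r$. Since the messages are independent,
\[
I(W_k;G_k)\le\frac{H(G_k)}{r-k+1}\lesssim\frac{L+mN}{r-m}.
\]
The remaining part of $y_k$ has entropy $\lesssim pN$ by (F1). Lemma~\ref{lem:fano} therefore gives
\begin{align*}
d&\lesssim I(W_k;G_k)+H(y_k|G_k)-H(y_k|G_k,W_k)\\
&\lesssim\frac{L+mN}{r-m}+pN+H(y_{k,\off}|y_{1,\off},\dots,y_{k-1,\off})-H(y_k|G_k,W_D).
\end{align*}
Sum over $k\in D$. The last terms add up to $H(y_D|y_R,W_D)$, and
\[
H(y_D|y_R,W_D)\gtrsim H(y_D|W_D)-L=J(r-m)-L.
\]
With $y_{D,\off}=(y_{k,\off})_{k\in D}$, we obtain
\begin{equation}
md\lesssim m\frac{L+mN}{r-m}+L+pmN+H(y_{D,\off})-J(r-m). \label{eq:step1}
\end{equation}

\textbf{Step 2: What idle users hear.} In slot $t$, the sequence $y_{D,\off}$ records the signal from the active transmitters in $T$ at the idle users in $D$. These two sets are \emph{disjoint}. Given their sizes they are uniformly random and independent of the inputs $x_t=(x_{jt})_j$ and of $\cF_t$. The number $a$ of idle users in $D$ is $\Bin(m,q)$. Reveal the samples $F_T$ of the users in $T$. The samples of the other users are independent of $W_T$, so
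\[
H(y_{D,\off})\le H(F_T)+\sum_tH(y_{D,\off,t}|\cF_t)\lesssim\theta rM+\E\psi(a,r).
\]
Let $c=r/N$, and note that $Mc>m$. For $a\le m$, Lemma~\ref{lem:psi} gives
\[
\psi(m,r)-\psi(a,r)\ge(m-a)\frac{\psi(Mc,r)-\psi(m,r)}{Mc}\gtrsim(m-a)\Big(\frac{N\alpha}{M}-\frac{N^2}{M\rho}\Big).
\]
Since $\E(m-a)=pm$, and $p\alpha\gtrsim d-\theta M$ by \eqref{eq:rateF}, we get
\begin{equation}
H(y_{D,\off})\lesssim\psi(m,r)-\frac{mN}{M}\,d+\theta rM+m\Big(\theta N+\frac{N^2}{M\rho}\Big). \label{eq:step2}
\end{equation}

\textbf{Step 3: Many bursty interferers cannot be predicted.} We claim that
\begin{equation}
\psi(m,r)\lesssim J(s)+mN\Big(\frac1\nu+\frac2r+\frac1{\theta\nu}\Big). \label{eq:step3}
\end{equation}
Let $A,B$ be uniformly random disjoint sets of sizes $m$ and $s$, and let $z=(y_i^B)_{i\in A}$. Then $H(z)=J(s)$.

First, given the samples, the past of $z$ says little about the current inputs. The coin $C_t$ is independent of $(x_t,z^{t-1},\cF_t)$. Hence
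\begin{equation}
\theta\sum_tI(x_t;z^{t-1}|\cF_t)=\sum_tI(F_t;z^{t-1}|F^{t-1})\le I(F^n;z)\lesssim mN. \label{eq:pin}
\end{equation}
The right side does not grow with $s$.

Next, for an activity pattern $\omega\in\{0,1\}^B$ let $z_t(\omega)=\big(\sum_{j\in B}\omega_j[\bH_{ij}x_{jt}]\big)_{i\in A}$. The state $S_t$ is independent of $(x_t,z^{t-1},\cF_t,S^{t-1})$. So for every auxiliary pattern $\omega$ with i.i.d.\ $\mathrm{Bern}(p)$ entries,
\begin{equation}
J(s)\ge\sum_tH(z_t|z^{t-1},\cF_t)=\sum_tH(z_t(\omega)|z^{t-1},\cF_t). \label{eq:mask}
\end{equation}
Split $B$ at random into $\nu$ blocks of size $b$. Draw a pattern $\omega^0$. For $u=1,\dots,\nu$, obtain $\omega^u$ from $\omega^0$ by redrawing the entries in block $u$. Each $\omega^u$ has the law required in \eqref{eq:mask}.

The difference $\Delta_{ut}=z_t(\omega^u)-z_t(\omega^0)$ involves only the users of block $u$. Thus $\Delta_{1t},\dots,\Delta_{\nu t}$ are independent given $\cF_t$. Adding the $\nu+1$ instances of \eqref{eq:mask} and using \eqref{eq:pin}, we find
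\begin{align*}
(\nu+1)J(s)&\ge\sum_tH(\Delta_{1t},\dots,\Delta_{\nu t}|z^{t-1},\cF_t)\\
&\ge\sum_{u=1}^{\nu}\sum_tH(\Delta_{ut}|\cF_t)-\sum_tI(x_t;z^{t-1}|\cF_t)
\ \gtrsim\ \sum_{u=1}^{\nu}\sum_tH(\Delta_{ut}|\cF_t)-\frac{mN}{\theta}.
\end{align*}
A user $j$ of block $u$ enters $\Delta_{ut}$ with coefficient $+1$ when $\omega_j^u=1$ and $\omega_j^0=0$. The number of such users is $\Bin(b,pq)$, whose mean is at least $2r$. By Chebyshev's inequality it is at least $r$ with probability at least $1-2/r$. Dropping the other independent summands gives
\[
\sum_tH(\Delta_{ut}|\cF_t)\ge(1-2/r)\,\psi(m,r).
\]
Together with $\psi(m,r)\lesssim mN$, this proves \eqref{eq:step3}.

\textbf{Step 4: Choosing the scale.} Combine \eqref{eq:step1}, \eqref{eq:step2} and \eqref{eq:step3}, and divide by $m$:
\begin{equation}
\Big(1+\frac NM\Big)d\lesssim pN+\frac{J(s)-J(r-m)}{m}
+O\Big(\frac Lm+\frac1\rho+\theta\rho+\frac1{\theta\nu}\Big). \label{eq:step4}
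\end{equation}
The implied constant depends only on $M$ and $N$.

Let $v\ge M+2+3/(pq)$ be an integer. Put $m=v(L+1)$, $\rho_0=Nv$ and $\rho_{i+1}=\rho_i^5$, and suppose that $K\ge\rho_vm$. For $i=0,\dots,v-1$, apply \eqref{eq:step4} with
\[
\rho=\rho_i,\qquad\theta=\frac1{v\rho_i},\qquad\nu=v^2\rho_i .
\]
The last term of \eqref{eq:step4} is then $O(1/v)$. Moreover $s\le3\rho_i^4m/(pq)\le(\rho_{i+1}-1)m$ and $(M+1)r\le\rho_{i+1}m$, so the assumption on $K$ holds. It also follows that
\[
J(s)-J(r-m)\le J\big((\rho_{i+1}-1)m\big)-J\big((\rho_i-1)m\big).
\]
The right sides telescope to a total $\lesssim mN$. Averaging the $v$ inequalities gives $(1+N/M)d\lesssim pN+O(1/v)$, that is,
\[
d(K,L)\le d_0+O(1/v)\qquad\text{whenever}\qquad\frac{K}{L+1}\ge v\,(Nv)^{5^v}.
\]
For large $K/(L+1)$, the largest admissible $v$ is of order $\log\log(K/(L+1))$. For bounded $K/(L+1)$, the trivial bound $d(K,L)\le M$ suffices. This proves \eqref{eq:outB}.

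\begin{remark}[Where a Large Relay Escapes]
The relay enters the argument only in Step 1, where its whole observation is given away at a cost $L/m$ per user. The later steps need $K\gg m$. The argument therefore applies exactly when $L=o(K)$, and Theorem~\ref{thm:inner} shows that no argument can go further.
\end{remark}

\section{Discussion}

\textit{What Remains Open:} Theorem~\ref{thm:main} gives the limiting DoF when $L/K\to0$ and when $L/K\ge d_\infty$. For $L/K\to\lambda\in(0,d_\infty)$, we show that the gain is positive and that it vanishes as $\lambda\to0$, but we do not determine it. We do not know whether $Kd_\infty$ is the smallest relay size that yields the full gain. The error term in \eqref{eq:outB} decays very slowly, and we do not expect it to be tight. The exact region for finite $K\ge3$ is open for multi-antenna users, and for single-antenna users when $L<K-1$.

\textit{Model Assumptions:} Our outer bounds allow state feedback, and our schemes do not use it. So feedback changes neither of the two limits nor the region in Theorem~\ref{thm:siso}. The outer bounds also cover several relays with $L$ antennas in total, since a single relay can simulate them. The proof of Theorem~\ref{thm:outer} uses genericity only through the invertibility of square matrices of cross links. It does use the fact that a transmitter knows neither future states nor the current states of the others. It therefore does not cover the coordinated and non-causal variants proposed in~\cite{KWS}.

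\section{Conclusion}

The DoF gain of a relay under bursty traffic survives in arbitrarily large interference networks, where it reaches a factor $(M+N)/(pM+N)$. It comes from the slots in which a receiver's own transmitter is silent. No code can make significant use of these slots with a relay of sublinear size, while a relay with one antenna per delivered DoF uses them fully. Interference-free DoF, in contrast, are confined to small networks or to very light traffic.

\appendices

\section{Proof of Lemma~\ref{lem:emul}}
\label{app:emul}

Let $h\in\mathbb{C}^E$ be the vector of actual gains. Every function $f:\F^E\to\F$ is represented by a unique polynomial $w$ of degree less than $\pi$ in each variable. We regard its coefficients as integers in $[0,\pi-1]$. An antenna that wants to send $\nu$ functions, with polynomials $w_1,\dots,w_\nu$, transmits
\[
\nu\Lambda^{\nu/2}\sum_{l=1}^\nu\xi_l\,w_l(h),\qquad\Lambda=(2c\pi+1)^{(\pi+1)^E},\quad c=KM+L.
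\]
The numbers $\xi_l$ lie in the unit disc and are common to all antennas. This requires power $P_\nu=O(\nu^4\Lambda^\nu)$.

Up to noise, a receive antenna observes $\nu\Lambda^{\nu/2}\sum_l\xi_lu_l(h)$. Here $u_l$ is the sum, over the active incoming links, of the link's variable times the $l$-th polynomial sent on it. So $u_l$ has degree at most $\pi$ in each variable and integer coefficients in $[0,c\pi]$. There are at most $\Lambda$ differences of two such polynomials. By algebraic independence, the nonzero differences have modulus at least some $\eta>0$ at $h$.

Draw the $\xi_l$ independently and uniformly from the disc. For each nonzero tuple $(v_1,\dots,v_\nu)$ of differences,
\[
\Pr\Big\{\Big|\sum_l\xi_lv_l(h)\Big|\le\tfrac12\eta\Lambda^{-\nu/2}\Big\}\le\tfrac14\Lambda^{-\nu}.
\]
By the union bound, some choice of the $\xi_l$ makes the minimum received distance at least $\eta\nu/2$. Each receive antenna, including those of the relay, then recovers $u_1,\dots,u_\nu$ with error probability tending to zero as $\nu\to\infty$. Reducing $u_l$ modulo $\pi$ and evaluating it at $\zeta$ gives the output of subchannel $\zeta$ for the inputs $f_l(\zeta)$. Each slot therefore provides $\nu$ copies of every subchannel.

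Every $\zeta$ occurs $m|\Xi|/\pi^E$ times in $\Xi$. If $\nu$ is a multiple of this number, the copies split into complete copies of $\Xi$. Run protocols of a fixed large length $n$ on all frames that support the rates. As $\nu\to\infty$, the probability of any demodulation error in a run tends to zero, uniformly in the states.

By Fano's inequality, the mutual information per run between the symbols of transmitter $k$ and the observations of receiver $k$ is at least $((1-\delta)\rho_k-o(1))\,n\nu\pi^E\log\pi$. The $o(1)$ term vanishes as $\nu\to\infty$ and then $n\to\infty$. Independent random codes across runs achieve these rates, with the common randomness acting as a time-sharing variable. Since $\log P_\nu=\nu\log\Lambda+O(\log\nu)$, the lemma holds with
\[
\kappa_\pi=\frac{\pi^E\log\pi}{(\pi+1)^E\log(2c\pi+1)}\to1 .
\]

\section{Proof of Lemma~\ref{lem:rank}}
\label{app:rank}

We use the following consequence of matroid intersection, due to Lov\'asz~\cite{Lov89}. For vectors $a_e,b_e$ over a field and independent indeterminates $z_e$,
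\[
\rank\sum_ez_e\,b_ea_e^{\mathsf T}=\min_I\big(\rank\{a_e:e\in I\}+\rank\{b_e:e\notin I\}\big).
\]
Put $a_g=(\chi(g))_{\chi\in\cA}$ and $b_g=(\chi(g)^{-1})_{\chi\in\cB}$. Up to the factor $1/|\Gamma|$, our map has the matrix
\[
\sum_{g,i,j}\mathbf G_{ij}(g)\,(\mathbf e_i\otimes b_g)(\mathbf e_j\otimes a_g)^{\mathsf T}.
\]
Treat the entries $\mathbf G_{ij}(g)$ as indeterminates, and let $I$ be any set of triples $(g,i,j)$. Let $\Gamma_1$ consist of those $g$ for which every $j$ has some $i$ with $(g,i,j)\in I$. For $g\notin\Gamma_1$, there is a $j$ with $(g,i,j)\notin I$ for all $i$. So the expression under the minimum is at least
\[
c\cdot\rank\{a_g:g\in\Gamma_1\}+c'\cdot\rank\{b_g:g\notin\Gamma_1\}.
\]

Distinct characters are linearly independent. Hence some set $\Gamma_0$ of size $|\cA|$ indexes a basis among the vectors $a_g$. Every translate of $\Gamma_0$ does so too, because translation multiplies all $a_g$ by one invertible diagonal matrix. Averaging over the translates gives $\rank\{a_g:g\in\Gamma_1\}\ge|\cA||\Gamma_1|/|\Gamma|$. In the same way, $\rank\{b_g:g\notin\Gamma_1\}\ge|\cB|(1-|\Gamma_1|/|\Gamma|)$.

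The symbolic rank is therefore $\min(c|\cA|,c'|\cB|)$. A nonzero maximal minor has degree at most $c|\Gamma|$, and the Schwartz--Zippel bound completes the proof.

\section{Proof of Theorem~\ref{thm:siso}}
\label{app:siso}

\textbf{Converse:} Take $\cF_t=\cP_t$. By \eqref{eq:rateP} and (F1), $d_k\lesssim p\alpha_k\lesssim p$. In the order $\sigma$, user $\sigma(i)$ is the first active interferer with probability $pq^{i-1}$. In that event we bound the entropy in Lemma~\ref{lem:fresh} by keeping only this user's summand and using (F2). This gives
\[
d_k\lesssim1-\sum_ipq^{i-1}\alpha_{\sigma(i)}\lesssim1-\sum_iq^{i-1}d_{\sigma(i)}.
\]

\textbf{Achievability:} Use only $K-1$ relay antennas, and apply Lemma~\ref{lem:emul} with frames of one subchannel. Write $\bH=(h_{kj})$ for the $K\times K$ matrix of transmitter--receiver gains. Suppose that all maximal minors of the relay's two channel matrices are nonzero. The kernel of its receive matrix is then spanned by a vector $v$ without zero entries. The outputs that it can create at the receivers form a hyperplane $\{u:c^{\mathsf T}u=0\}$, where $c$ has no zero entries.

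Put $e_k=(\bH v)_k/v_k$ and $\mathbf B=\bH-\mathrm{diag}(e)$, so that $\mathbf Bv=0$. Suppose also that the following are nonzero:
\begin{itemize}
\item every $e_k$;
\item every sum $\sum_{k\in A}c_kh_{kj}$ with $j\in A\subseteq[K]$;
\item every principal minor of $\mathbf B$ of order $K-1$.
\end{itemize}
If all entries of $\bH$, $v$ and $c$ equal $1$, these quantities are $K$, $|A|$ and $\pm K^{K-2}$. So for $\pi>K$ they are nonzero rational functions of bounded degree. All our suppositions thus hold for a fraction $1-O(1/\pi)$ of the subchannels.

It suffices to treat points for which the second inequality in \eqref{eq:siso} is always strict. Let $U_t$ be common i.i.d.\ uniform variables on $[0,1]$. User $j$ sends a fresh symbol $x_j$ in slot $t$ if $S_{jt}=1$ and $U_t<d_j/p$. Let $A$ be the set of senders, so that $\Pr\{k\in A\}=d_k$. The relay transmits only when $A=\emptyset$. If $A=\{k\}$, receiver $k$ decodes at once.

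If $|A|\ge2$, receiver $k$ observes $y_k=\sum_{j\in A}h_{kj}x_j$. The relay then computes a vector $u$, supported on $A$, such that
\begin{equation}
c^{\mathsf T}u=0,\qquad u_k=a_kx_k+b_ky_k\ \text{ with }a_k\ne0\quad(k\in A). \label{eq:u}
\end{equation}
There are two cases.
\begin{itemize}
\item $|A|\le K-1$: The relay decodes all senders. It takes $b_k=1$ and $a_j=-\sum_{k\in A}c_kh_{kj}/c_j$.
\item $A=[K]$: Since $\mathbf Bv=0$, the relay can compute $\mathbf Bx$ from its observation. The adjugate of $\mathbf B$ has the form $v\omega^{\mathsf T}$ with $\omega^{\mathsf T}\mathbf B=0$. Its diagonal entries are nonzero, so $\omega$ has no zero entries. The relay takes $u_k=(\omega_k/c_k)(\mathbf Bx)_k=(\omega_k/c_k)(y_k-e_kx_k)$.
\end{itemize}

Divide time into long blocks. In each slot with $A=\emptyset$, the relay delivers a uniformly random linear combination of the vectors $u$ from the previous block. This is possible because they all lie in the hyperplane.

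Receiver $k$ thus collects random equations at rate $\Pr\{A=\emptyset\}$. They involve only its own unknowns $u_k$, which arise at rate $d_k-\Pr\{A=\{k\}\}$. It can solve for them with probability tending to one if $d_k<\Pr\{A\subseteq\{k\}\}$, and then \eqref{eq:u} gives its symbols $x_k$.

Order the other users by decreasing $d_j$. User $\sigma(i)$ is the first sender in this order with probability $(d_{\sigma(i)}/p)\,pq^{i-1}$. Hence $\Pr\{A\subseteq\{k\}\}=1-\sum_iq^{i-1}d_{\sigma(i)}$, and the required condition follows from \eqref{eq:siso}.

\section{Proof of Corollary~\ref{cor:free}}
\label{app:free}

At the point $(p,\dots,p)$, the second inequality in \eqref{eq:siso} reads $p\le q^{K-1}$. By Theorem~\ref{thm:siso}, it remains only to rule out $L\le K-2$.

Let $B=[K]\setminus\{1\}$, and let $b\sim\Bin(K-1,p)$ be the number of active users in $B$ in a slot. Lemma~\ref{lem:fano} gives
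\[
d_1\lesssim H\big(y_1^{[K]},y_R^{[K]}\big)-H\big(y_1^{B},y_R^{B}\big).
\]
In each slot, the first pair has $L+1$ components and is a function of $S_{1t}+b$ symbols. So its entropy is $\lesssim\E\min(S_{1t}+b,L+1)$.

For the second pair, apply the chain rule and condition on $\cP_t$ and on all but $\min(b,L+1)$ of the active symbols. By (F2) and \eqref{eq:rateP}, its entropy is $\gtrsim\E\min(b,L+1)\cdot\min_jd_j/p$.

If all $d_j$ equal $p$, we conclude that $p\le p\Pr\{b\le L\}$. This is false when $L\le K-2$.

\begin{thebibliography}{99}

\bibitem{KWS}
S.~Kim, I.-H. Wang, and C.~Suh, ``A relay can increase degrees of freedom in bursty interference networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018. Theorem numbers refer to the May 2015 version, arXiv:1505.04679.

\bibitem{CJ09}
V.~R. Cadambe and S.~A. Jafar, ``Degrees of freedom of wireless networks with relays, feedback, cooperation, and full duplex operation,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~5, 2009.

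\bibitem{MT12}
M.~A. Maddah-Ali and D.~Tse, ``Completely stale transmitter channel state information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~7, 2012.

\bibitem{MJS12}
H.~Maleki, S.~A. Jafar, and S.~Shamai, ``Retrospective interference alignment over interference networks,'' \emph{IEEE J. Sel. Topics Signal Process.}, vol.~6, no.~3, 2012.

\bibitem{KPV09}
N.~Khude, V.~Prabhakaran, and P.~Viswanath, ``Opportunistic interference management,'' in \emph{Proc. IEEE ISIT}, 2009.

\bibitem{WSDV13}
I.-H. Wang, C.~Suh, S.~Diggavi, and P.~Viswanath, ``Bursty interference channel with feedback,'' in \emph{Proc. IEEE ISIT}, 2013.

\bibitem{WD13}
I.-H. Wang and S.~Diggavi, ``Interference channels with bursty traffic and delayed feedback,'' in \emph{Proc. IEEE SPAWC}, 2013.

\bibitem{KMS}
S.~Kim, S.~Mohajer, and C.~Suh, ``Role of a relay in bursty multiple access channels,'' arXiv:1604.04961, 2016.

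\bibitem{Nik}
H.~Nikbakht, M.~Wigger, S.~Shamai, J.-M. Gorce, and H.~V. Poor, ``Interference networks with random user activity and heterogeneous delay constraints,'' arXiv:2310.04911, 2023.

\bibitem{CJ08}
V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, 2008.

\bibitem{Mot14}
A.~S. Motahari, S.~Oveis-Gharan, M.~A. Maddah-Ali, and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014.

\bibitem{GJ10}
T.~Gou and S.~A. Jafar, ``Degrees of freedom of the $K$ user $M\times N$ MIMO interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~12, 2010.

\bibitem{GMK10}
A.~Ghasemi, A.~S. Motahari, and A.~K. Khandani, ``Interference alignment for the $K$ user MIMO interference channel,'' in \emph{Proc. IEEE ISIT}, 2010.

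\bibitem{TN12}
R.~A. Tannious and A.~Nosratinia, ``Relay-assisted interference network: Degrees of freedom,'' arXiv:1112.5756, 2011.

\bibitem{TY13}
Y.~Tian and A.~Yener, ``Guiding blind transmitters: Degrees of freedom optimal interference alignment using relays,'' arXiv:1304.5700, 2013.

\bibitem{Naz12}
B.~Nazer, M.~Gastpar, S.~A. Jafar, and S.~Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~10, 2012.

\bibitem{NNW13}
U.~Niesen, B.~Nazer, and P.~Whiting, ``Computation alignment: Capacity approximation without noise accumulation,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~6, 2013.

\bibitem{SA14}
I.~Shomorony and A.~S. Avestimehr, ``Degrees of freedom of two-hop wireless networks: Everyone gets the entire cake,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.

\bibitem{Mon08}
A.~Montanari, ``Estimating random variables from random sparse observations,'' \emph{European Trans. Telecommun.}, vol.~19, no.~4, 2008.

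\bibitem{EO09}
R.~H. Etkin and E.~Ordentlich, ``The degrees-of-freedom of the $K$-user Gaussian interference channel is discontinuous at rational channel coefficients,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11, 2009.

\bibitem{Lov89}
L.~Lov\'asz, ``Singular spaces of matrices and their application in combinatorics,'' \emph{Bol. Soc. Brasil. Mat.}, vol.~20, pp.~87--99, 1989.

\end{thebibliography}

\end{document}
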